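\documentclass[11pt]{article}

\title{Weak amenability and the peak point conjecture\\ for dual uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{theorem}

\theorembodyfont{\sl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\N{{\mathbb N}}
\def\sskip{\vskip 0.3 cm\noindent}
\def\rd{{\rm d}}
\def\Real{{\rm Re}\,}
\def\udisc{{\overline\Delta}}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a uniform algebra on $X$ which is a dual Banach space, or is merely
complemented in its second dual. We prove that $A=C(X)$ if $A$ is weakly
amenable, if $A$ is regular, or if every maximal ideal of $A$ has a bounded
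approximate identity. It follows that the second dual of an arbitrary uniform
algebra is weakly amenable only when the algebra is $C(X)$. One step is to show
that every non-trivial Jensen measure produces a non-zero derivation, so that no
uniform algebra with a proper Shilov boundary is weakly amenable. We also answer
a question of Feinstein on derivations from $R(X)$ into $L^1$.
\end{abstract}

\section{Introduction}

Following Bade, Curtis and Dales \cite{BCD}, a commutative Banach algebra $A$ is
called {\it weakly amenable} when every continuous derivation from $A$ into a
commutative Banach $A$-bimodule is zero. They showed that it suffices to
consider derivations into the dual space $A'$.

A uniform algebra on a compact Hausdorff space $X$ is {\it trivial} if it is
$C(X)$. By a theorem of Sheinberg, amenable uniform algebras are trivial
\cite[Theorem 5.6.2]{D}. Feinstein asked in \cite{F} whether weak amenability is
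already enough. The question is repeated in \cite{FH} and \cite{I}. These papers
and \cite{Heath} construct particular algebras which are far from having
analytic structure and still fail to be weakly amenable.

Two older conditions are known not to force triviality. McKissick \cite{McK}
found a non-trivial regular uniform algebra. Cole \cite{C} disproved the peak
point conjecture with a non-trivial uniform algebra in which every maximal ideal
has a bounded approximate identity.

We show that all three conditions do force triviality under a hypothesis which
involves only the underlying Banach space. The hypothesis holds for every
weak*-closed subalgebra of an $L^\infty$ space, and for the second dual of every
uniform algebra.

For the basic theory of uniform algebras, Jensen measures and Cauchy transforms
we refer to \cite{G1} and \cite{G2}.
\sskip
{\bf Notation.} We write $\udisc$ for the closed unit disc, $\T$ for the unit
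circle, and $|f|_S$ for the supremum of $|f|$ over a set $S$. The character
space of $A$ is $\Phi_A$, and elements of $A$ are regarded as functions on
$\Phi_A$. All measures are regular Borel measures.
\sskip
A {\it Jensen measure} for $\phi\in\Phi_A$ is a probability measure $\lambda$ on
$\Phi_A$ such that
$$\log|\phi(f)|\leq\int\log|f|\,\rd\lambda\qquad(f\in A).$$
It is {\it trivial} if it is the point mass at $\phi$. Jensen measures are
representing measures. By a theorem of Bishop, every character has a Jensen
measure carried by the Shilov boundary. Here is our main result.

\begin{theorem}\label{main}
Let $A$ be a uniform algebra on $X$, and suppose that there is a bounded linear
projection from $A''$ onto $A$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $A=C(X)$;
\item[(b)] $A$ is weakly amenable;
\item[(c)] every maximal ideal of $A$ has a bounded approximate identity;
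\item[(d)] $A$ is regular on $\Phi_A$;
\item[(e)] every Jensen measure for $A$ is trivial.
\end{enumerate}
\end{theorem}

The projection need not be contractive or respect the product. In particular,
the theorem applies whenever $A$ is isomorphic as a Banach space to a dual
space. It leads to a characterization of $C(X)$ among all uniform algebras. We
write $\ell^\infty(A)$ for the algebra of bounded sequences in $A$.

\begin{corollary}\label{bidual}
Let $A$ be any uniform algebra on $X$. If $A''$ or $\ell^\infty(A)$ has one of
the properties (b)--(e), then $A=C(X)$. In particular, $A''$ is weakly amenable
if and only if $A=C(X)$.
\end{corollary}

For amenability the corresponding statement follows from Sheinberg's theorem,
since amenability passes from $A''$ to $A$ \cite{GLW}. For weak amenability we
have to produce derivations. We obtain them from the following theorem, which
needs no assumption on the Banach space.

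\begin{theorem}\label{jensen}
Let $\lambda$ be a Jensen measure for a uniform algebra $A$, and let
$h\in L^2(\lambda)$ satisfy $\int h\,\rd\lambda=0$. Then there is a derivation
$D:A\to A'$ such that $\|D\|\leq\|h\|_2$ and
$$D(f)(1)=\int fh\,\rd\lambda\qquad(f\in A).$$
Consequently, if $A$ is weakly amenable, then all its Jensen measures are
trivial and its Shilov boundary is the whole of $\Phi_A$.
\end{theorem}

The nearest earlier result known to us is that of Choi and Heath \cite{CH}, who
described the derivations from the disc algebra to its dual through the
functionals $f\mapsto D(f)(1)$. Theorem \ref{jensen} requires no analytic disc.
For example, the uniform closure of the polynomials on a compact set in $\C^n$
which is not polynomially convex is never weakly amenable. This includes
Stolzenberg's set \cite{St}, whose hull contains no analytic discs. The examples
in \cite[Section 3]{F} show that trivial Jensen measures do not imply weak
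amenability in general.

We do not settle Feinstein's question for arbitrary uniform algebras. The
hypothesis of Theorem \ref{main} is a real restriction, and it excludes the
separable algebras of infinite dimension. For those, Theorem \ref{jensen} and
Corollary \ref{bidual} are the statements that apply.

Theorem \ref{jensen} is proved in Section 2, and Theorem \ref{main} and its
corollary in Section 3. In Section 4 we answer the third question in \cite{F}.

\section{Derivations from Jensen measures}

The idea is that a linear relation between differentials of functions in $A$
yields a plurisubharmonic function, which can then be integrated against a
Jensen measure. We first quote Bremermann's approximation theorem, combined with
the Oka--Weil theorem (see \cite{Br}, \cite{Sib} and \cite{G2}).

\begin{proposition}\label{brem}
Let $K\subseteq\C^N$ be compact and polynomially convex, and let $u$ be
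continuous and plurisubharmonic on a neighbourhood of $K$. Then $u$ is a uniform
limit on $K$ of functions $\max_{j\leq l}c_j\log|p_j|$, where the $p_j$ are
polynomials and the $c_j$ are positive constants.
\end{proposition}

Let $\lambda$ be a Jensen measure for $\phi\in\Phi_A$. Take
$a=(a_1,\dots,a_N)\in A^N$, and let $K$ be the polynomial hull of $a(\Phi_A)$.
If $u$ is as in Proposition \ref{brem}, then
\begin{equation}\label{submean}
u(a(\phi))\leq\int u\circ a\,\rd\lambda .
\end{equation}
Indeed, this holds for each function $c_j\log|p_j|$ by definition, and it is
preserved by finite maxima and uniform limits.
\sskip
{\bf Notation.} Let $\Omega_A$ be the module of K\"ahler differentials of $A$
over $\C$, in the purely algebraic sense. It is generated over $A$ by symbols
$\rd f$ $(f\in A)$, subject only to linearity and the Leibniz rule. We give it
the seminorm
$$\|\omega\|=\inf\Big\{\sum_{i=1}^k|g_i|_X|h_i|_X\ :\ k\in\N,\
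\omega=\sum_{i=1}^k g_i\,\rd h_i\Big\}.$$

\begin{lemma}\label{variance}
If $\lambda$ is a Jensen measure for $\phi$, then
$$\Big(\int|f-\phi(f)|^2\,\rd\lambda\Big)^{1/2}\leq\|\rd f\|\qquad(f\in A).$$
\end{lemma}
\noindent
{\bf Proof.}
Suppose that $\rd f=\sum_{i=1}^k g_i\,\rd h_i$. After discarding zero terms and
rescaling, we may assume that $|g_i|_X=|h_i|_X=c_i^{1/2}$. Put $c=\sum c_i$. We
must show that the left-hand side is at most $c$.

The relation follows from finitely many instances of linearity and the Leibniz
rule. It therefore holds already in $\Omega_B$, for some unital subalgebra $B$
of $A$ which contains $f$ and all the $g_i$, $h_i$, and is generated
algebraically by finitely many elements $a_1,\dots,a_N$. Write
$B=\C[z_1,\dots,z_N]/(r_1,\dots,r_l)$, and let $F$, $G_i$, $H_i$ be polynomials
representing $f$, $g_i$, $h_i$. The module $\Omega_B$ is the quotient of the
module of polynomial $1$-forms by the submodule generated by the $\rd r_j$ and
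the multiples of the $r_j$. Hence there are polynomials $P_j$ and polynomial
$1$-forms $\omega_j$ such that
$$\rd F=\sum_i G_i\,\rd H_i+\sum_j P_j\,\rd r_j+\sum_j r_j\,\omega_j
\qquad\hbox{on }\C^N.$$

Let $K$ be the polynomial hull of $a(\Phi_A)$. On $K$ we have $r_j=0$ and
$|G_i|\leq c_i^{1/2}$. Fix $\varepsilon>0$. By the Cauchy--Schwarz inequality
there is a constant $M$ such that, at every point of $K$ and for every
$v\in\C^N$,
$$|\rd F(v)|^2\leq(1+\varepsilon)c\sum_i|\rd H_i(v)|^2+M\sum_j|\rd r_j(v)|^2.$$
The Levi form of $|p|^2$, for a polynomial $p$, is $v\mapsto|\rd p(v)|^2$. Thus
the function
$$u=(1+\varepsilon)c\sum_i|H_i|^2+M\sum_j|r_j|^2+\varepsilon\sum_n|z_n|^2-|F|^2$$
has positive definite Levi form at every point of $K$. It is therefore
plurisubharmonic near $K$.

Apply (\ref{submean}), noting that $r_j\circ a=0$, and drop the non-negative
terms on the left. This gives
$$\int|f|^2\,\rd\lambda-|\phi(f)|^2\leq
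(1+\varepsilon)c\sum_i\int|h_i|^2\,\rd\lambda+\varepsilon\sum_n|a_n|_X^2
\leq(1+\varepsilon)c^2+\varepsilon\sum_n|a_n|_X^2.$$
Since $\lambda$ represents $\phi$, the left-hand side equals
$\int|f-\phi(f)|^2\,\rd\lambda$. The $a_n$ do not depend on $\varepsilon$, so we
may let $\varepsilon\to0$.
\QED
\sskip
{\bf Proof of Theorem \ref{jensen}.}
Let $\phi$ be the character represented by $\lambda$. By Lemma \ref{variance},
$$\Big|\int fh\,\rd\lambda\Big|=\Big|\int(f-\phi(f))h\,\rd\lambda\Big|
\leq\|h\|_2\,\|\rd f\|\qquad(f\in A).$$
So $\rd f\mapsto\int fh\,\rd\lambda$ is a well-defined linear functional on the
subspace $\rd A$ of $\Omega_A$. By the Hahn--Banach theorem it extends to a
linear functional $L$ on $\Omega_A$ with $|L(\omega)|\leq\|h\|_2\|\omega\|$.
Then $D(f)(g)=L(g\,\rd f)$ defines the required derivation.

If $\lambda$ is non-trivial, some $f\in A$ has $\phi(f)=0$ and
$\int|f|^2\,\rd\lambda>0$. Taking $h=\bar f$ gives $D\neq0$. Finally, a character
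outside the Shilov boundary has a non-trivial Jensen measure, by Bishop's
theorem.
\QED

\section{Algebras complemented in their second duals}

Our task in this section is to find a non-trivial Jensen measure. We start from
functions which behave approximately like inner functions vanishing at the
origin, and arrange a sequence of them to have almost disjoint supports. The
projection then allows us to add them up, and the sum behaves exactly like such
an inner function.

\begin{definition}
Let $A$ be a uniform algebra on $X$ and let $\varepsilon>0$. An
{\it $\varepsilon$-pair} $(f,m)$ consists of $f\in A$ with $|f|_X\leq1$ and a
probability measure $m$ on $X$ such that
$$\int(1-|f|^2)\,\rd m\leq\varepsilon\qquad\hbox{and}\qquad
\Big|\int fg\,\rd m\Big|\leq\varepsilon|g|_X\quad(g\in A).$$
\end{definition}

The first lemma is essentially due to Kislyakov, who used such functions to show
that a non-trivial uniform algebra is uncomplemented in $C(X)$ \cite{K}. We
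include a proof.

\begin{lemma}\label{pairs}
A non-trivial uniform algebra has $\varepsilon$-pairs for every $\varepsilon>0$.
\end{lemma}
\noindent
{\bf Proof.}
Let $0<\eta<1$. By the Stone--Weierstrass theorem there are $a\in A$ and a
measure $\mu$ annihilating $A$ with $\int\bar a\,\rd\mu\neq0$. The image of $\mu$
under $a$ is then a non-zero measure in the plane. So, for a set of $t\in\C$ of
positive area, the integral $c(t)=\int(a-t)^{-1}\,\rd\mu$ converges absolutely
and is not zero. For these $t$, the measure
$$\mu_t=\frac{\mu}{c(t)(a-t)}$$
annihilates $(a-t)A$ and satisfies $\int1\,\rd\mu_t=1$. The densities of the
$\mu_t$ are Borel functions of $a$, so they lie in a separable subspace of
$L^1(|\mu|)$. Hence there are $s\neq t$ with $\|\mu_s-\mu_t\|<\eta$.

Set
$$I=(a-s)(a-t)A,\qquad e=\frac{2a-s-t}{s-t},\qquad M={\rm dist}(e,I).$$
Then $e^2-1\in I$, $\int e\,\rd\mu_s=1$ and $\int e\,\rd\mu_t=-1$. Since
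$\mu_s-\mu_t$ annihilates $I$, we have $M\geq2/\eta$.

Choose a measure $\sigma$ of norm $1$ which annihilates $I$ and has
$\int e\,\rd\sigma=M$. Choose $b\in I$ such that $M_1=|e+b|_X$ is at most
$M/(1-\eta)$, and put $f=(e+b)/M_1$. Write $\sigma=km$, where $m=|\sigma|$ and
$|k|=1$. Then $\int fk\,\rd m\geq1-\eta$, so that
$$\int(1-|f|^2)\,\rd m\leq2\eta,\qquad\int|1-fk|^2\,\rd m\leq2\eta.$$
Also $f^2-M_1^{-2}\in I$. Thus, for $g\in A$,
$$\Big|\int fg\,\rd m\Big|\leq\Big|\int f^2g\,\rd\sigma\Big|+
|g|_X\int|1-fk|\,\rd m\leq\big(\eta^2/4+\sqrt{2\eta}\big)|g|_X.$$
It remains to take $\eta$ small.
\QED
\sskip
The next lemma explains why we want to reach $\varepsilon=0$. The algebra in it
is not required to separate points.

\begin{lemma}\label{exact}
Let $Y$ be a compact space and $B$ a closed unital subalgebra of $C(Y)$. Suppose
that $f\in B$ and a probability measure $m$ on $Y$ satisfy $|f|=1$ almost
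everywhere and $\int fg\,\rd m=0$ for all $g\in B$. Then there are a character
$\phi$ of $B$ and a Jensen measure $\lambda$ on $Y$ for $\phi$ such that
$\phi(f)=0$ and $|f|=1$ $\lambda$-almost everywhere. In particular, $B$ has a
non-trivial Jensen measure.
\end{lemma}
\noindent
{\bf Proof.}
Let $S$ be the support of $m$, so that $|f|=1$ on $S$. Let $B_S$ be the closure
of $B|S$ in $C(S)$. The measure $m$ annihilates $fB_S$ but not the constants, so
$f$ is not invertible in $B_S$. Hence some character of $B_S$ vanishes at $f$.
By Bishop's theorem it has a Jensen measure on $S$. (If $B_S$ does not separate
points, lift such a measure from the quotient space.)
\QED
\sskip
We apply this first to the sequence algebra $\ell^\infty(A)$, which is a closed
unital subalgebra of $\ell^\infty(C(X))=C(Y)$ for a compact space $Y$. The use of
this algebra to turn approximate statements into exact ones goes back to Bernard
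\cite{Be}.

\begin{lemma}\label{sequence}
If $A$ is non-trivial, then there are $F=(f_j)$ in the closed unit ball of
$\ell^\infty(A)$, a character $\phi$ of $\ell^\infty(A)$ and a Jensen measure
$\lambda$ on $Y$ for $\phi$, such that $\phi(F)=0$ and $|F|=1$ $\lambda$-almost
everywhere.
\end{lemma}
\noindent
{\bf Proof.}
Take a $(1/j)$-pair $(f_j,m_j)$ for each $j$. The limit of $\int g_j\,\rd m_j$
along a free ultrafilter defines a state on $\ell^\infty(C(X))$, and hence a
probability measure $m$ on $Y$. Now $F=(f_j)$ and $m$ satisfy the hypotheses of
Lemma \ref{exact}.
\QED
\sskip
If $A$ itself has only trivial Jensen measures, then $\lambda$ must lie over a
single point of $X$. This allows us to concentrate our pairs near that point.

\begin{lemma}\label{point}
Suppose that $A$ is non-trivial and has only trivial Jensen measures. Then there
is $x\in X$ with the following property. For every $\varepsilon>0$ and every
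finite set $E\subseteq A$, there is an $\varepsilon$-pair $(f,m)$ such that
$$\sum_{q\in E}\int|q-q(x)|\,\rd m\leq\varepsilon.$$
\end{lemma}
\noindent
{\bf Proof.}
Take $F=(f_j)$, $\phi$ and $\lambda$ from Lemma \ref{sequence}. Identify $C(X)$
with the constant sequences; this gives a continuous map from $Y$ to $X$. The
image of $\lambda$ under this map is a Jensen measure for $\phi|A$. It is
therefore the point mass at some $x\in X$.

Suppose that the conclusion fails for some $\varepsilon$ and $E$, and put
$\psi=\sum_{q\in E}|q-q(x)|$. For every $j$ and every probability measure $m$ on
$X$ we then have
$$\sup_{g\in A,\ |g|_X\leq1}\ \int\big(\psi+1-|f_j|^2+\Real(f_jg)\big)\,\rd m
>\varepsilon.$$
The probability measures form a weak*-compact convex set, and the integral is
affine in $g$ and continuous and affine in $m$. By the minimax theorem there is
$g_j\in A$ with $|g_j|_X\leq1$ such that
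$$\psi+1-|f_j|^2+\Real(f_jg_j)\geq\varepsilon/2\qquad\hbox{on }X.$$
With $G=(g_j)$, it follows that $\psi+1-|F|^2+\Real(FG)\geq\varepsilon/2$ on $Y$.
But the integral of this function against $\lambda$ is
$\psi(x)+\Real(\phi(F)\phi(G))=0$, a contradiction.
\QED
\sskip
We now separate the supports, by composing with functions in the disc algebra.

\begin{lemma}\label{disjoint}
Let $A$ and $x$ be as in Lemma \ref{point}. There are functions $f_j\in A$ and
finite positive measures $m_j$ on $X$ such that:
\begin{enumerate}
\item[(i)] $\sum_j|f_j|\leq3$ on $X$;
\item[(ii)] $m_j(X)\to1$ and $\int\big|1-|f_j|\big|\,\rd m_j\to0$;
\item[(iii)] $\sup\{|\int f_jg\,\rd m_j|:g\in A,\ |g|_X\leq1\}\to0$;
\item[(iv)] $\sum_{i<j}\int|f_i-f_i(x)|\,\rd m_j\to0$.
\end{enumerate}
\end{lemma}
\noindent
{\bf Proof.}
Put $\varepsilon_j=2^{-j-1}$ and $Q_0=1$. Along with $f_j$ and $m_j$ we choose
inductively $Q_j\in A$ such that
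$$|Q_j|_X\leq1,\qquad|Q_j(x)|\geq\prod_{i\leq j}(1-\varepsilon_i)\geq\tfrac12.$$
Suppose that the first $j-1$ steps are complete, and write $Q=Q_{j-1}$.

We first fix some functions on $\udisc$. Let $v(z)=((1-z)/2)^s$, where $s>0$ is
so small that $|v(z)|\geq1-\varepsilon_j$ whenever $\Real z\leq0$. Let
$u(z)=((1+z)/2)^n$. Since $v(1)=0$, we may take $n$ so large that
\begin{equation}\label{uv}
|u|+|v|\leq1+\varepsilon_j\qquad\hbox{on }\udisc.
\end{equation}
For $0<r<1$ set
$$b(z)=\frac{z-r}{1-rz},\qquad P(z)=\frac{1-r^2}{|1-rz|^2},\qquad
\rho(z)=\frac{1-r^2}{(1-rz)^2}.$$
On $\T$, the function $P$ is the Poisson kernel at $r$, and $bP=z\rho$. Let
$\theta$ be normalized arc length on $\T$. Since $u(1)=1$, we may fix $r$ so that
$\int(1-|u|)P\,\rd\theta<\varepsilon_j$.

Now let $\delta>0$, and let $(f,m)$ be a $\delta$-pair given by Lemma
\ref{point} for $E=\{Q,f_1,\dots,f_{j-1}\}$. Replacing $f$ by $-f$ if necessary,
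we may assume that $\Real f(x)\leq0$. Define
$$f_j=\frac{Q}{Q(x)}\,u(f)\,b(f),\qquad Q_j=Q\,v(f),\qquad m_j=P(f)\,m.$$
Then $f_j$ and $Q_j$ are in $A$, and $Q_j$ satisfies the inductive conditions.

Let $\delta\to0$, keeping $u$, $v$ and $r$ fixed. We have
$\int(1-|f|^2)\,\rd m\to0$ and $\int f^k\,\rd m\to0$ for each $k\geq1$. So the
distribution of $f$ under $m$ converges weak* to $\theta$. Since also
$\int|Q-Q(x)|\,\rd m\to0$, it follows that
$$m_j(X)\to1,\qquad
\int\big|1-|f_j|\big|\,\rd m_j\to\int(1-|u|)P\,\rd\theta<\varepsilon_j.$$
The sum in (iv) is at most $\delta|P|_{\udisc}$. Finally, for $g\in A$ with
$|g|_X\leq1$,
$$\Big|\int f_jg\,\rd m_j\Big|\leq
2\Big|\int f\,\rho(f)\,u(f)\,Qg\,\rd m\Big|+2\int|bP-z\rho|\circ f\,\rd m.$$
The first term is at most $2\delta|\rho|_{\udisc}$. The second tends to $0$,
because $bP-z\rho$ is continuous on $\udisc$ and vanishes on $\T$. We may
therefore fix $\delta$ so that $|m_j(X)-1|$ and the other quantities in
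(ii)--(iv) are all less than $\varepsilon_j$. This completes the induction.

By (\ref{uv}),
$$\tfrac12|f_j|\leq|Q_{j-1}|\,|u(f)|\leq|Q_{j-1}|-|Q_j|+\varepsilon_j.$$
Summing over $j$ gives (i).
\QED
\sskip
We can now prove the main theorem. The choice of a subsequence below is a
variant of Rosenthal's disjointness argument \cite{R}.
\sskip
{\bf Proof of Theorem \ref{main}.}
It is standard that (a) implies (b), (c) and (d). Each of these implies (e), for
any uniform algebra. For (b) this is Theorem \ref{jensen}. Under (c), every
character is a strong boundary point, and so has only one representing measure.
Under (d), for distinct $\phi,y\in\Phi_A$ there is $f\in A$ which vanishes near
$y$ and has $\phi(f)=1$. Then $y$ is outside the support of every Jensen measure
for $\phi$.

It remains to show that (e) implies (a). Suppose that (e) holds and that $A$ is
non-trivial. Take $x$, $f_j$ and $m_j$ from Lemma \ref{disjoint}, and let
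$\Pi:A''\to A$ be a bounded projection. By (i), for $t\in\ell^\infty$ the series
$\sum t_jf_j$ converges weak* in $A''$ to an element of norm at most $3\|t\|$.
Hence
$$Tt=\Pi\Big(\sum_j t_jf_j\Big)$$
defines a bounded operator $T:\ell^\infty\to A$, which sends the $j$th unit
vector to $f_j$.

We claim that, given $j$, $\eta>0$ and an infinite set $S\subseteq\N$, there is
an infinite set $S'\subseteq S$ such that $\|Tt\|_{L^2(m_j)}\leq\eta$ for every
$t$ in the unit ball of $\ell^\infty$ supported on $S'$. Otherwise, on splitting
$S$ into infinitely many infinite sets, we obtain disjointly supported
$t^1,t^2,\dots$ in the unit ball with $\|Tt^l\|_{L^2(m_j)}>\eta$. Averaging over
all choices of signs gives
$$N\eta^2<\sum_{l=1}^N\|Tt^l\|^2_{L^2(m_j)}=
\mathop{\rm Average}_{\pm}\Big\|T\sum_{l=1}^N\pm t^l\Big\|^2_{L^2(m_j)}
\leq\|T\|^2m_j(X)$$
for every $N$, which is impossible.

Put $S_0=\N$. Inductively, let $j_k=\min S_{k-1}$, and use the claim with $j=j_k$
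and $\eta=1/k$ to choose $S_k\subseteq S_{k-1}\setminus\{j_k\}$. Let
$J=\{j_1,j_2,\dots\}$, and define
$$f=T\chi_J-\sum_{i\in J}f_i(x)\in A,$$
where $\chi_J$ is the characteristic function of $J$. The series converges
absolutely by (i). For each $k$ we have
$$f-f_{j_k}=\sum_{l<k}\big(f_{j_l}-f_{j_l}(x)\big)+T\chi_{J\cap S_k}
-\sum_{l\geq k}f_{j_l}(x).$$
Each of the three terms on the right tends to $0$ in the norm of $L^1(m_{j_k})$:
the first by (iv), the second by the choice of $S_k$, and the third by (i). It
follows from (ii) and (iii) that
$$\int\big|1-|f|\big|\,\rd m_{j_k}\to0,\qquad
\int fg\,\rd m_{j_k}\to0\quad(g\in A).$$

Let $m$ be a weak* cluster point of the measures $m_{j_k}$. Then $m$ is a
probability measure, $|f|=1$ almost everywhere, and $\int fg\,\rd m=0$ for all
$g\in A$. By Lemma \ref{exact}, $A$ has a non-trivial Jensen measure. This
contradicts (e).
\QED
\sskip
{\bf Proof of Corollary \ref{bidual}.}
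The algebra $A''$ is a closed unital subalgebra of the commutative C*-algebra
$C(X)''$, so it is a uniform algebra on a quotient of the character space of
$C(X)''$. Being a dual space, it is complemented in its own second dual. If it
has one of the properties (b)--(e), then it is self-adjoint by Theorem
\ref{main}. For $f\in A$ we then have $\bar f\in A''\cap C(X)=A$, and so
$A=C(X)$. Conversely, $C(X)''$ is a commutative C*-algebra, and hence is weakly
amenable.

For $\ell^\infty(A)$, each of (b)--(d) implies (e), as noted above. By Lemma
\ref{sequence}, (e) fails when $A$ is non-trivial.
\QED

\section{Derivations into $L^1$ without point derivations}

For a compact plane set $X$, let $R_0(X)$ be the algebra of rational functions
with poles off $X$, and let $R(X)$ be its uniform closure. Question 3 of
\cite{F} asks whether differentiation can be a non-zero, bounded derivation from
$R_0(X)$ into some space $L^1(E,\mu)$ when $R(X)$ has no non-zero, bounded point
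derivations. It can, with $E$ a circle and $\mu$ arc length.

\begin{theorem}\label{cheese}
There are a compact plane set $X$ containing $\T$ and a constant $C$ such that
$R(X)$ has no non-zero, bounded point derivations, and
$$\|f'\|_{L^2(\T)}\leq C|f|_X\qquad(f\in R_0(X)).$$
\end{theorem}

We use two known results. Write $\gamma$ for analytic capacity, and set
$$A_l(x)=\{z:2^{-l-1}\leq|z-x|\leq2^{-l}\}.$$
Hallstrom \cite{H} proved that $R(X)$ has a non-zero, bounded point derivation at
$x\in X$ if and only if
\begin{equation}\label{hall}
\sum_{l\geq1}4^l\,\gamma(A_l(x)\setminus X)<\infty.
\end{equation}
Wermer \cite{W} proved that from any closed disc one can delete open subdiscs,
with the sum of their radii as small as desired, leaving a set $K$ for which
$R(K)$ has no non-zero, bounded point derivations.

Away from $\T$ we apply Wermer's theorem as in \cite{F}. Near $\T$ we add further
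holes, whose contributions to (\ref{hall}) are square-summable but not summable.
\sskip
{\bf Proof of Theorem \ref{cheese}.}
We delete two families of open discs from $\{|z|\leq2\}$. The first consists of
the discs $D_{k,\omega}$ with centre $(1-2^{-k})\omega$ and radius
$r_k=4^{-k}/k$, for $k\geq4$ and $\omega^{2^k}=1$. For the second, take closed
discs $B_n$ which miss $\T$ and whose interiors cover $\{|z|\leq2\}\setminus\T$.
In each $B_n$ apply Wermer's theorem, with the sum of the radii less than
$2^{-n}{\rm dist}(B_n,\T)^2$. Let $X$ be the remaining set. It contains $\T$.

At a point of $X\setminus\T$ the series (\ref{hall}) diverges, by the choice of
the second family and the monotonicity of $\gamma$. Let $x\in\T$. For each $k$,
one of the discs $D_{k,\omega}$ has its centre at a distance between $2^{-k}$ and
$(1+\pi)2^{-k}$ from $x$. That disc contains a disc of radius $r_k/2$ lying in
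one annulus $A_l(x)$ with $|l-k|\leq3$. The analytic capacity of a disc is its
radius, and $\sum4^kr_k=\infty$. So the series diverges at $x$ as well.

Now let $f\in R_0(X)$. Delete from $\{|z|\leq2\}$ finitely many of the discs,
enough to ensure that $|f|\leq2|f|_X$ on what remains. Cauchy's formula for this
set gives, for $z\in\T$,
$$f'(z)=\frac1{2\pi i}\int_\Gamma\frac{f(w)}{(w-z)^2}\,\rd w,$$
where $\Gamma$ consists of arcs of $|w|=2$ and arcs of the boundaries of the
deleted discs. Below, $C$ denotes various absolute constants. The arcs from the
outer circle and from the second family contribute at most $C|f|_X$ at each point
of $\T$. Let $g$ be the contribution of the first family.

Take $h\in L^2(\T)$, and let $H$ be its Cauchy integral in the unit disc.
Fubini's theorem gives
$$\Big|\int_\T g(z)h(z)\,\rd z\Big|\leq
C|f|_X\sum_{k,\omega}r_k\,|H'|_{D_{k,\omega}}.$$
Let $U_{k,\omega}$ be the open disc of radius $2^{-k-2}$ concentric with
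$D_{k,\omega}$. These discs are pairwise disjoint. With $\rd S$ denoting area
measure, subharmonicity gives
$$|H'|^2_{D_{k,\omega}}\leq C\,8^k\int_{U_{k,\omega}}|H'(w)|^2(1-|w|)\,\rd S(w).$$
By the Cauchy--Schwarz inequality,
$$\sum_{k,\omega}r_k\,|H'|_{D_{k,\omega}}\leq
C\Big(\sum_k16^kr_k^2\Big)^{1/2}
\Big(\int_{|w|<1}|H'(w)|^2(1-|w|)\,\rd S(w)\Big)^{1/2}.$$
Here $16^kr_k^2=k^{-2}$, and the last factor is at most $C\|h\|_2$ by Parseval's
identity. Hence $\|g\|_{L^2(\T)}\leq C|f|_X$, and the theorem follows.
\QED

\section{Open questions}

The results above suggest the following questions.
\begin{enumerate}
\item
Does Theorem \ref{main} remain true if we assume only that $A$ has no
complemented subspace isomorphic to $c_0$? Our proof uses the stronger property
that every bounded operator from $c_0$ into $A$ extends to $\ell^\infty$.
\item
Let $A$ be a uniform algebra whose Hochschild cohomology groups $H^1(A,A')$ and
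$H^2(A,A')$ both vanish. Must $A$ be trivial?
\item
Is there a non-trivial uniform algebra $A$ such that $A''$ has no non-zero,
bounded point derivations?
\end{enumerate}

\sskip
2020 Mathematics Subject Classification: 46J10, 46H25, 46J15

\end{document}
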